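\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem{questint}[theoremint]{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem*{remarkint}{Remark}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\spt}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Sym}{Sym}
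\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{On a four-dimensional Meng--Taubes formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove integral rigidity results for Seiberg--Witten invariants which hold in non-torsion spin$^c$ structures. Let $\Sigma$ be a surface of any genus $g\geq2$. If cutting a closed $4$-manifold along a copy of $S^1\times\Sigma$ yields a rational homology cobordism which preserves the class of the circle, then its invariants, summed according to their degree on $\Sigma$, are given by the formula of Meng--Taubes, except possibly in the two extreme degrees. With the same exception, no invariant of a $4$-manifold with $b_1=0$ and $b^+\geq2$ changes when the neighborhood $D^2\times\Sigma$ of an essential surface is replaced by another manifold with the same boundary and homology. This is in contrast with knot surgery along tori.

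The Floer groups involved contain no reducible solutions. Rigidity comes instead from wall-crossing on an auxiliary manifold with $b^+=1$, in one of whose chambers the relevant invariants are traces of nilpotent operators.
\end{abstract}

\maketitle

\section{Introduction}

When are the Seiberg--Witten invariants of a closed $4$-manifold forced by its algebraic topology? The classical answers hold modulo $2$. They concern homotopy $K3$ surfaces \cite{MS} and spin homology tori \cite{RS}, and rest on the $\mathrm{Pin}(2)$-symmetry of the equations. Lin and Miller Eismeier found that a suitable non-separating hypersurface $Y\subset X$ can force the invariants as \textit{integers}. Write $W$ for the cobordism obtained by cutting $X$ along $Y$, write $i,j:Y\to W$ for the inclusions of its ends, and let $\disc(W)$ be the index of $i^*H^1(W)$ in $H^1(Y)$. The central case of their result for the three-torus reads as follows.

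\begin{theorem*}[\cite{LME}]
Suppose $b^+(X)\geq2$, $Y=T^3$, and $W$ is a rational homology cobordism. Then the sum of all Seiberg--Witten invariants of $X$ is $\pm\disc(W)$ times the number of torsion spin$^c$ structures on $W$.
\end{theorem*}

They regard this as a $(3+1)$-dimensional form of Donaldson's proof \cite{Don} of the Meng--Taubes formula \cite{MT}. Their method expresses the Floer complex of $Y$ in terms of reducible solutions. It is therefore confined to spin$^c$ structures which are torsion on $Y$, and for the product of a circle and a surface it applies up to genus three. Donaldson's theory, on the other hand, involves all symmetric products of surfaces of all genera, and it takes all of them to see the Alexander polynomial.

In this article we give a different mechanism for rigidity, which reaches non-torsion spin$^c$ structures and every genus. Throughout, manifolds are smooth, compact, connected and oriented, $\Sigma$ is a closed surface of genus $g\geq2$, and
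\[
Y=S^1\times\Sigma .
\]
We write $f$ for the circle $S^1\times\{\mathrm{pt}\}$, and $\spin_k$ for the spin$^c$ structure on $Y$ whose first Chern class is dual to $2k[f]$. If $Y\subset X$, put
\[
\m(X,k)=\sum_{\spin|_Y=\spin_k}\m(X,\spin),
\]
where $\m(X,\spin)$ is the degree zero Seiberg--Witten invariant. When $b^+(X)\geq2$, the adjunction inequality shows that every basic class appears in one of these sums, with $|k|\leq g-1$. When $b^+(X)=1$ we use the chamber obtained by stretching the neck along $Y$. For $k=0$ and $Y$ non-separating the two chambers agree \cite[Lemma 2.2]{LME}.

Suppose $W$ is a rational homology cobordism in which $i(f)$ and $j(f)$ are rationally homologous. (The last condition is automatic if some $\spin_k$ with $k\ne0$ extends over $X$.) Then $j_*^{-1}i_*$ induces an automorphism $\varphi$ of $H_1(Y;\Q)/[f]=H_1(\Sigma;\Q)$. Let $D_k(W)$ be the number of spin$^c$ structures on $W$ which are restrictions of some $\spin$ on $X$ with $\spin|_Y=\spin_k$ and $c_1(\spin)^2=0$. For an integral homology cobordism, $\disc(W)=D_k(W)=1$.

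\begin{theoremint}\label{thm:MT}
Let $X$ be a closed $4$-manifold containing a non-separating $S^1\times\Sigma$. Suppose the complement $W$ is a rational homology cobordism in which $i(f)$ and $j(f)$ are rationally homologous. Then for all $|k|\leq g-2$,
\[
\m(X,k)=\pm\disc(W)\,D_k(W)\cdot\left(\text{coefficient of }t^{\,g-1-|k|}\text{ in }\frac{\det(1-t\varphi)}{(1-t)^2}\right),
\]
with a sign independent of $k$.
\end{theoremint}

When $X$ is the product of $f$ with a three-manifold, this is the Meng--Taubes formula. In Theorem \ref{thm:MT} there is no circle action on $W$, and no hypothesis on its fundamental group or handle structure.

\begin{remarkint}
The cases $k=0$, $g\leq3$ are treated in \cite{LME}, where $W$ is also allowed to have a non-trivial negative definite intersection form. We do not pursue that generality.
\end{remarkint}

The same mechanism applies to separating hypersurfaces, and there it controls individual invariants. Call a $4$-manifold $N$ with boundary $Y$ a \textit{homology $D^2\times\Sigma$} if the inclusion of $\{\mathrm{pt}\}\times\Sigma$ induces an isomorphism on integral homology and $f$ is null-homologous in $N$. Given a framed embedding $D^2\times\Sigma\subset X$, we can form
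\[
X_N=\big(X\setminus \mathrm{int}(D^2\times\Sigma)\big)\cup_Y N .
\]
In genus one this operation includes the knot surgery of Fintushel and Stern \cite{FS}, which multiplies the Seiberg--Witten polynomial by the Alexander polynomial of an arbitrary knot. No such factor can arise in higher genus.

\begin{theoremint}\label{thm:surgery}
Let $X$ be a closed $4$-manifold with $b^+\geq2$, and let $\Sigma\subset X$ be a surface of genus $g\geq2$ and square zero. Suppose that $[\Sigma]$ has infinite order and that $H_1(\Sigma;\Q)\to H_1(X;\Q)$ vanishes. For every homology $D^2\times\Sigma$, $N$, there is a bijection $\spin\mapsto\spin_N$ between the spin$^c$ structures on $X$ and on $X_N$ such that, for suitable homology orientations,
\[
\m(X_N,\spin_N)=\begin{cases}\m(X,\spin)&\text{if }|\langle c_1(\spin),[\Sigma]\rangle|\neq2g-2,\\ e(N)\,\m(X,\spin)&\text{if }|\langle c_1(\spin),[\Sigma]\rangle|=2g-2.\end{cases}
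\]
The integer $e(N)$ depends only on $N$.
\end{theoremint}

There is also a consequence for three-manifolds. The reduced Floer homology of a homology sphere can be annihilated by a homology cobordism, as happens whenever it bounds a contractible manifold. Most of the Floer homology of $Y$ cannot.

\begin{theoremint}\label{thm:inject}
For $0<|k|\leq g-2$, every integral homology cobordism from $S^1\times\Sigma$ to a three-manifold $Y'$ embeds $\HM_*(S^1\times\Sigma,\spin_k;\Q)$ as a direct summand of the $\Q[U]$-module $\HM_*(Y';\Q)$.
\end{theoremint}

All three results follow from a computation of the relative invariant of a rational homology $D^2\times\Sigma$, Theorem \ref{thm:filling}. Put $d=g-1-|k|$. The argument has three steps.
\begin{enumerate}
\item The Floer homology of $(Y,\spin_k)$ is a deformation of $H^*(\Sym^d\Sigma)$, generated as a module by the invariant of $D^2\times\Sigma$. This description is due to Mu\~noz and Wang \cite{MW} for $k\neq0$; see \cite{JM} for its Heegaard Floer counterpart. Hence the invariant of any filling $N$ is a scalar multiple of the generator, up to terms which contribute to neither Theorem \ref{thm:MT} nor Theorem \ref{thm:surgery}.
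\item The scalar can be read off from the invariants, with insertion $U^d$, of the closed manifold $Z=N\cup(D^2\times\Sigma)$. This manifold has $b^+=1$, and the relevant chamber is the one adjacent to the null class $[\Sigma]$.
\item The other null direction of $Z$ is spanned by a cup product of one-dimensional classes, so it is carried by a non-separating hypersurface $M$. We know nothing about the Floer homology of $M$. Nevertheless, in the chamber adjacent to this direction the invariant is the trace of $U^d$ composed with a cobordism map, and for $d\geq1$ this operator is nilpotent. What remains is a wall-crossing number, which is cohomological.
\end{enumerate}
The vanishing in the last step is a $b^+=1$ relative of the simple type property. For $b^+\geq2$ that property was recently established in general by He, Li and Wang \cite{HLW} using non-abelian monopoles, and we use their theorem in the proof of Theorem \ref{thm:surgery}.

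The last step says nothing when $d=0$, and \textit{we do not determine the extreme coefficient $e(N)$ unconditionally}. In Proposition \ref{prop:extreme} we show that $e(N)=1$ would follow from one instance of the superconformal simple type conjecture \cite{MMP}, which Feehan and Leness have proved assuming a gluing hypothesis for $SO(3)$ monopoles \cite{FL}. Granting that conjecture, the surgery in Theorem \ref{thm:surgery} changes no invariant at all, and for integral homology cobordisms Theorem \ref{thm:MT} holds for every $k$.

The manifolds in Theorem \ref{thm:MT} share with homology tori, and with products of a circle and a three-manifold, the property that $\chi=\sigma=0$. This suggests the following.

\begin{questint}
Are the Seiberg--Witten invariants of a closed $4$-manifold with $\chi=\sigma=0$ and $b^+\geq2$ determined by its homotopy type?
\end{questint}

\textbf{Organization of the paper.} Section \ref{gluing} collects the gluing formulas we need. In Section \ref{bplus} we prove the vanishing result for manifolds with $b^+=1$. In Section \ref{fillings} we compute the invariants of fillings of $S^1\times\Sigma$ and deduce Theorem \ref{thm:inject}. Theorem \ref{thm:MT} is proved in Section \ref{nonsep}. Section \ref{surgery} contains the proof of Theorem \ref{thm:surgery} and the discussion of the extreme coefficient.

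\section{Gluing formulas without reducibles}\label{gluing}

We use monopole Floer homology as in \cite{KM}, and only in situations where there are no reducible critical points. Let $M$ be a closed three-manifold with a spin$^c$ structure $\spt$ and a closed real $2$-form $\omega$. We call the pair \textit{admissible} if either
\begin{enumerate}
\item[(i)] $c_1(\spt)$ is not torsion and $\omega=0$, or
\item[(ii)] $c_1(\spt)$ is torsion and $[\omega]\neq0$.
\end{enumerate}
Write $c_1(A)=\frac{i}{2\pi}F_{A^t}$ for the Chern form of a spin$^c$ connection. We perturb the equations by $\omega$ as in \cite[Chapter 29]{KM}, normalized so that the curvature equation for a reducible reads $c_1(A)=\omega$ in dimension three and $c_1(A)^+=\omega^+$ in dimension four. An admissible pair has no reducible solutions, so after a small further perturbation there are finitely many critical points.

Let $\K$ be the Novikov field of series $\sum_{r\in\R}c_rT^r$ with rational coefficients and finitely many terms below any given exponent. We count a solution with connection $A$ with the weight $T^{\int\omega\wedge c_1(A)}$. In case (ii) the exponent differs from a positive multiple of the energy by a bounded amount, so this local system is complete in the sense of \cite[Section 30.2]{KM}. We obtain a finite-dimensional, $\Z/2$-graded vector space $\HM(M,\spt)$ over $\K$. In case (i) it is the usual group tensored with $\K$. It is a module over
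\[
\A(M)=\Q[U]\otimes\Lambda^*H_1(M;\Q),
\]
which we grade by giving $U$ degree $2$ and $H_1$ degree $1$.

A cobordism $W$, equipped with a spin$^c$ structure and a closed $2$-form extending the data on its ends, induces a map $\HM(W,\spin_W)$. In case (i) the $2$-form is always taken to be zero. This map commutes with $U$, and intertwines the actions of loops which are rationally homologous in $W$. Likewise a $4$-manifold with one boundary component has a relative invariant $\psi$, which is annihilated by loops that are rationally null-homologous in it.

\begin{lemma}\label{lem:nilpotent}
For an admissible pair, $U$ acts nilpotently on $\HM(M,\spt)$.
\end{lemma}
\begin{proof}
In case (ii) the group is finite-dimensional and relatively $\Z$-graded. In case (i) only finitely many moduli spaces of trajectories are non-empty \cite[Section 16.4]{KM}: the energy of a loop is a negative multiple of its spectral flow, so trajectories of large index would have negative energy. The action of $U^n$ is defined by moduli spaces of dimension $2n$, and so vanishes for large $n$.
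\end{proof}

For a closed $4$-manifold $X$, we write $\m(z|X,\spin)$ for the invariant with insertion $z$. For homogeneous $z$ it vanishes unless the degree of $z$ equals
\[
d(\spin)=\tfrac14\big(c_1(\spin)^2-2\chi(X)-3\sigma(X)\big).
\]
Suppose $b^+(X)\geq1$ and $M\subset X$ is a hypersurface with an admissible pair $(\spt,\omega)$. Suppose $\omega$ is extended to a closed form on $X$ which is a pull-back on a collar of $M$. If $b^+(X)=1$, each invariant below is computed with the perturbation $\omega$ and a metric for which the collar is sufficiently long.

\begin{prop}\label{prop:gluing}
Let $z\in\A(M)$. The following hold, with signs depending only on homology orientations.
\begin{enumerate}
\item[(a)] If $X=X_1\cup_MX_2$, and $\spt_1,\spt_2$ are extensions of $\spt$ over $X_1,X_2$, then
\[
\sum_{\spin|_{X_1}=\spt_1,\ \spin|_{X_2}=\spt_2}\m(z|X,\spin)\,T^{[\omega]\cdot c_1(\spin)}=\pm\langle\psi_{X_2,\spt_2},\,z\,\psi_{X_1,\spt_1}\rangle .
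\]
\item[(b)] If $M$ is non-separating with complement $W$, and $\spin_W$ restricts to $\spt$ on both ends, then
\[
\sum_{\spin|_W=\spin_W}\m(z|X,\spin)\,T^{[\omega]\cdot c_1(\spin)}=\pm\Tr\big(z\circ\HM(W,\spin_W)\big),
\]
where $\Tr$ is the supertrace.
\end{enumerate}
\end{prop}

These are the standard neck-stretching formulas. For (a) see \cite[Chapters 26, 30 and 32]{KM}. For (b) with $z=1$ see \cite[Section 2]{LME}, and compare the Lefschetz formula of Fr\o yshov \cite{Fro}. The insertion does not affect the argument. One cuts down the moduli spaces by representatives of $z$ defined over a compact part of $W$. For a long neck, the points of a zero-dimensional cut-down moduli space on $X$ then correspond to cut-down solutions on $W$, with cylindrical ends attached, having the same irreducible limit at both ends. These give the diagonal entries of a chain map inducing $z\circ\HM(W,\spin_W)$, and the Hopf trace formula applies.

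\section{Four-manifolds with $b^+=1$}\label{bplus}

Let $Z$ be a closed $4$-manifold with $b^+=1$. We identify $H_2$ with $H^2$ by Poincar\'e duality, and call one component of $\{h\in H^2(Z;\R):h^2>0\}$ the \textit{forward cone}. A metric determines a self-dual harmonic class $h$ in this cone with $h^2=1$. For a perturbation $\omega$, the invariant of $\spin$ depends only on the sign of $(c_1(\spin)-[\omega])\cdot h$, and we denote the two values by $\m_\pm(z|Z,\spin)$.

They are related by the wall-crossing formula of Li--Liu \cite{LL} and Okonek--Teleman \cite{OT}. If $d(\spin)=2n\geq0$ and $x_1,\dots,x_{b_1}$ is a basis of $H^1(Z;\Z)$ compatible with the homology orientation, then
\begin{equation}\label{eq:wall}
\m_-(U^n|Z,\spin)-\m_+(U^n|Z,\spin)=\pm\Pf\Big(\tfrac12\langle c_1(\spin)\cup x_r\cup x_s,[Z]\rangle\Big)_{r,s},
\end{equation}
where the sign depends only on $n$ and $b_1$.

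The chamber which appears in Proposition \ref{prop:gluing} is identified by an argument going back to \cite{KM94}.

\begin{lemma}\label{lem:chamber}
Let $S$ be a surface in a hypersurface $M\subset Z$, with $[S]$ a non-zero class in the closure of the forward cone. If $(c_1(\spin)-[\omega])\cdot[S]\neq0$, then its sign is the chamber determined by $\omega$ and a metric with a sufficiently long neck along $M$.
\end{lemma}
\begin{proof}
Let $\xi$ be a closed $1$-form on $M$ dual to $S$, and $\beta$ a bump function on $[0,1]$ with integral one. On a neck $[0,R]\times M$, the form $R^{-1}\beta(t/R)\,dt\wedge\xi$ represents $\pm[S]$ and has $L^2$ norm $O(R^{-1/2})$. Hence the self-dual class $h_R$ satisfies $h_R\cdot[S]\to0$. In the hyperbolic space $\{h^2=1\}$, the sets $\{h\cdot[S]\leq\epsilon\}$ are horoballs shrinking to the ideal point $[S]$. So the ray through $h_R$ converges to the ray through $[S]$.
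\end{proof}

The next result is the source of rigidity in this paper.

\begin{prop}\label{prop:vanishing}
Suppose $x,y\in H^1(Z;\Z)$ are such that $F=x\cup y$ is a non-zero real class in the closure of the forward cone. Let $\kappa\in H^2(Z;\R)$, and let $\varepsilon$ be a sign with $\varepsilon\,\kappa\cdot F\geq0$. Then for every $n\geq1$,
\[
\sum_{c_1(\spin)=\kappa}\m_\varepsilon(U^n|Z,\spin)=0,
\]
the sum being over the spin$^c$ structures with real Chern class $\kappa$.
\end{prop}
\begin{proof}
We may assume that $x$ is primitive, and that the spin$^c$ structures in the sum have $d(\spin)=2n$. Represent $x$ by a connected non-separating hypersurface $M$, with complement $W$. Let $R\subset H^2(Z;\Z)$ be the group of classes of surfaces in $M$. By the Mayer--Vietoris sequence, two spin$^c$ structures agree on $W$ exactly when they differ by an element of $R$. The group $R$ is isotropic and contains $F$. As $b^+=1$, its real span is the line through $F$.

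Fix $\spin$ with real Chern class $\kappa$. If $\kappa\cdot F\neq0$, then $\spin|_M$ is not torsion, and we take $\omega=0$. If $\kappa\cdot F=0$, then $\kappa$ vanishes on every surface in $M$, so $\spin|_M$ is torsion, and we take $\omega$ with $\varepsilon[\omega]\cdot F<0$. In both cases the data on $M$ are admissible, and by Lemma \ref{lem:chamber} a long neck along $M$ gives the chamber $\varepsilon$. Proposition \ref{prop:gluing}(b) says that
\[
\sum_{r\in R}\m_\varepsilon(U^n|Z,\spin+r)\,T^{[\omega]\cdot(\kappa+2r)}=\pm\Tr\big(U^n\circ\HM(W,\spin|_W)\big).
\]
The map $\HM(W,\spin|_W)$ commutes with $U$, which is nilpotent by Lemma \ref{lem:nilpotent}. Since $n\geq1$, the operator on the right is nilpotent and its supertrace is zero.

In the first case $d(\spin+r)=2n+\kappa\cdot r$, so only torsion classes $r$ contribute to the left side. In the second case the torsion classes are exactly those contributing to the coefficient of $T^{[\omega]\cdot\kappa}$. Either way, the sum of $\m_\varepsilon(U^n|Z,\spin+r)$ over the torsion subgroup of $R$ vanishes. The sum in the statement is a sum of such sums.
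\end{proof}

\section{Fillings of $S^1\times\Sigma$}\label{fillings}

In this section $N$ is a \textit{rational} homology $D^2\times\Sigma$, defined as in the introduction but with rational coefficients, and $N_0=D^2\times\Sigma$. We write $n(N)$ for the index of $H^1(N;\Z)$ in $H^1(\Sigma;\Z)$. In view of conjugation symmetry we restrict attention to
\[
1-g\leq k\leq0,\qquad d=g-1+k .
\]

\subsection{Capping off}
Let $N'$ be a second copy of $D^2\times\Sigma$, oriented so that its boundary is $-Y$, and put
\[
Z=N\cup_YN',\qquad Z_0=N_0\cup_YN'=S^2\times\Sigma .
\]
Since $f$ is torsion in $H_1(N)$, we have $H^1(Z;\Z)=H^1(N;\Z)$. Thus $b_1(Z)=2g$ and $\chi(Z)=4-4g$, so that $b_2(Z)=2$. There are classes $x,y\in H^1(Z;\Z)$ with $\langle x\cup y,[\Sigma]\rangle>0$. Let $F$ be the positive multiple of $x\cup y$ with $F\cdot[\Sigma]=1$. Both $F$ and $[\Sigma]$ have square zero, so $b^+(Z)=b^-(Z)=1$, and we take the forward cone to be the one they span.

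A spin$^c$ structure $\spin$ on $Z$ restricts to $\spin_k$ on $Y$ exactly when its real Chern class has the form
\begin{equation}\label{eq:class}
c_1(\spin)=2a[\Sigma]+2kF,\qquad a=a(\spin)\in\Q .
\end{equation}
In that case
\begin{equation}\label{eq:dim}
c_1(\spin)^2=8ak,\qquad d(\spin)=2(g-1+ak)=2d+2k(a-1).
\end{equation}
If $N$ is an integral homology $D^2\times\Sigma$, then $n(N)=1$, the group $H_1(Z)$ is free, and $[\Sigma],F$ form a basis of $H^2(Z;\Z)$. The intersection form is then even, and \eqref{eq:class} identifies the spin$^c$ structures on $Z$ with the pairs $(a,k)\in\Z^2$.

We now choose perturbations. For $k<0$ take $\omega=0$. For $k=0$ take a representative $\omega$ of $F$ which on $N'$, and near $Y$, is the pull-back of an area form of $\Sigma$ with integral one. On $Z_0$ we use this pull-back everywhere. The data on $Y$ are admissible, and
\[
T^{[\omega]\cdot c_1(\spin)}=q^{a(\spin)},\qquad\text{where } q=\begin{cases}1&\text{if }k<0,\\T^2&\text{if }k=0.\end{cases}
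\]
In both cases $(c_1(\spin)-[\omega])\cdot[\Sigma]<0$, so a long neck along $Y$ gives the negative chamber by Lemma \ref{lem:chamber}.

Write $H_k=\HM(Y,\spin_k)$. Let $\psi_N\in H_k$ be the relative invariant of $N$, summed over all extensions of $\spin_k$. Put $\psi=\psi_{N_0}$, and let $\psi'$ be the invariant of $N'$. Proposition \ref{prop:gluing}(a) gives
\begin{equation}\label{eq:pair}
\langle\psi',z\,\psi_N\rangle=\pm\sum_{\spin|_Y=\spin_k}\m_-(z|Z,\spin)\,q^{a(\spin)} .
\end{equation}

Let $S_k(N)$ be the set of spin$^c$ structures on $Z$ which restrict to $\spin_k$ and satisfy $a(\spin)=1$ if $k<0$, or $a(\spin)>0$ if $k=0$. Define
\begin{equation}\label{eq:P}
P_k(N)=n(N)\sum_{\spin\in S_k(N)}a(\spin)^g\,q^{a(\spin)}\in\K .
\end{equation}
This depends only on cohomological data. For an integral homology $D^2\times\Sigma$, and in particular for $N_0$, it equals $1$ if $k<0$ and $\sum_{a\geq1}a^gq^a$ if $k=0$.

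\begin{prop}\label{prop:closed}
If $d\geq1$, then $\langle\psi',U^d\psi_N\rangle=\pm P_k(N)$. The sign is the product of one depending only on $g$ and $k$, and one depending only on $N$ and its homology orientation.
\end{prop}
\begin{proof}
Take $z=U^d$ in \eqref{eq:pair}. By \eqref{eq:dim}, only terms with $k(a-1)=0$ contribute. Group them by their real Chern class, that is, by the value of $a$, and note that $c_1(\spin)\cdot F=2a$. By Proposition \ref{prop:vanishing}, a group with $a\leq0$ sums to zero. For a group with $a>0$ the same proposition shows that the invariants $\m_+$ sum to zero, so we may replace each $\m_-$ by the wall-crossing number \eqref{eq:wall}.

All fourfold cup products on $H^1(Z)$ vanish. Indeed, if one did not, the six pairwise products of its factors would span a subspace of signature $(3,3)$. Hence $F\cup x_r\cup x_s=0$, and the matrix in \eqref{eq:wall} has entries $a\,\langle x_r\cup x_s,[\Sigma]\rangle$. This is $a$ times the restriction of a unimodular skew form of rank $2g$ to a sublattice of index $n(N)$. Its Pfaffian is $\pm a^gn(N)$, with sign determined by the homology orientation.
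\end{proof}

\subsection{The Floer homology of $S^1\times\Sigma$}
Let $\A=\Q[U]\otimes\Lambda^*H_1(\Sigma;\Q)\subset\A(Y)$. By Macdonald \cite{Mac}, the tautological classes define a surjection of graded rings $\A\to H^*(\Sym^d\Sigma;\Q)$, whose kernel is invariant under $\mathrm{Sp}=\mathrm{Sp}(H_1(\Sigma;\Q))$. By complete reducibility we may choose a graded $\mathrm{Sp}$-invariant complement $V\subset\A$ to the kernel. As a representation, $V$ is the $d$-th graded symmetric power of $H^*(\Sigma;\Q)$. So the supertrace of $\varphi\in\mathrm{Sp}$ on $V$ is
\begin{equation}\label{eq:L}
L_d(\varphi)=\text{coefficient of }t^d\text{ in }\frac{\det(1-t\varphi)}{(1-t)^2}.
\end{equation}

For a product metric, the solutions on $(Y,\spin_k)$ are pulled back from vortices on $\Sigma$, and form a Morse--Bott critical manifold $\Sym^d\Sigma$; see \cite[Section 5]{MST} and \cite{MW}. Since this manifold has torsion-free homology, the Morse--Bott inequality gives
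\begin{equation}\label{eq:rank}
\dim_\K H_k\leq\dim_\Q V .
\end{equation}
The same bound follows from the computations in \cite[Theorem 9.3]{OS} and \cite[Section 9]{JM}, through the isomorphism of \cite{KLT}.

Filter $H_k$ by the subspaces $\F^j=\K\cdot\A_{\geq j}\,\psi$. The next statement is essentially in \cite{MW} when $k\neq0$. We include a proof, along the same lines, which covers $k=0$ as well.

\begin{prop}\label{prop:module}
The map $V\otimes\K\to H_k$, $v\mapsto v\psi$, is an isomorphism, and it carries $V_{\geq j}\otimes\K$ onto $\F^j$. The class $[f]$ acts as zero on $H_k$.
\end{prop}
\begin{proof}
Put $\tau(z)=\langle\psi',z\psi\rangle$, and evaluate it using \eqref{eq:pair} on $Z_0=S^2\times\Sigma$. If $a\leq0$, then a product metric of positive scalar curvature, with a small perturbation, lies in the negative chamber. So these terms vanish. The terms with $a\geq1$ have dimension at most $2d$ by \eqref{eq:dim}. For $a=1$, the moduli space in the negative chamber is the space of effective divisors consisting of $d$ spheres $S^2\times\{\mathrm{pt}\}$. It is a regular copy of $\Sym^d\Sigma$, on which $\A$ restricts to the tautological classes. Therefore $\tau(z)=0$ if $\deg z>2d$, while for $\deg z=2d$ we have
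\[
\tau(z)=\pm\int_{\Sym^d\Sigma}z\quad\text{if }k<0,\qquad\tau(z)=\pm q\int_{\Sym^d\Sigma}z+O(q^2)\quad\text{if }k=0 .
\]
It follows that the form $\tau(vv')$ on $V$ is block triangular with respect to degree, and its blocks $V_j\times V_{2d-j}$ are invertible by Poincar\'e duality on $\Sym^d\Sigma$. So the form is non-degenerate and $v\mapsto v\psi$ is injective. By \eqref{eq:rank} it is an isomorphism.

In particular the pairing $(h,v)\mapsto\langle\psi',vh\rangle$ between $H_k$ and $V\otimes\K$ is perfect. The annihilator of $V_{>2d-j}$ has dimension $\dim V_{\geq j}$, again by Poincar\'e duality. It contains $\F^j$, which in turn contains $\K\cdot V_{\geq j}\psi$, so all three spaces coincide. Finally, $[f]$ annihilates the generator $\psi$ because $f$ bounds in $N_0$, and it commutes with $\A$ up to sign.
\end{proof}

\subsection{The relative invariant}
By Proposition \ref{prop:module} there is a unique $c_k(N)\in\K$ with
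\[
\psi_N\equiv c_k(N)\,\psi\pmod{\F^1}.
\]

\begin{theorem}\label{thm:filling}
Let $N$ be a rational homology $D^2\times\Sigma$. For a suitable homology orientation of $N$,
\[
c_k(N)=P_k(N)/P_k(N_0)\qquad\text{for all }2-g\leq k\leq0 .
\]
In particular, if $N$ is an integral homology $D^2\times\Sigma$ then $c_k(N)=1$ for these $k$.
\end{theorem}
\begin{proof}
Since $U^d\F^1\subset\F^{2d+1}=0$, we have $\langle\psi',U^d\psi_N\rangle=c_k(N)\langle\psi',U^d\psi\rangle$. Apply Proposition \ref{prop:closed} to $N$ and to $N_0$. The signs depending on $k$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inject}]
By conjugation we may take $k<0$. Let $W$ be the given cobordism followed by its reverse. This is an integral homology cobordism from $Y$ to itself with $i_*=j_*$, and $\spin_k$ extends uniquely over it. The induced map $W_*$ on $H_k$ is therefore $\A$-linear, and it is the composite of the maps induced by the two halves. The manifold $N=N_0\cup W$ is an integral homology $D^2\times\Sigma$, so $W_*\psi=\psi_N\equiv\pm\psi$ modulo $\F^1$. Hence $W_*$ acts as $\pm1$ on each $\F^j/\F^{j+1}$, and is invertible. As $H_k=\HM_*(Y,\spin_k;\Q)\otimes\K$, it is invertible over $\Q$. The map induced by the first half thus has a $\Q[U]$-linear left inverse.
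\end{proof}

\section{Non-separating copies of $S^1\times\Sigma$}\label{nonsep}

\subsection{Proof of Theorem \ref{thm:MT}}
Let $X$ and $W$ be as in the statement, so that $\chi(X)=\sigma(X)=0$. Conjugation gives $\m(X,-k)=\m(X,k)$ and $D_{-k}(W)=D_k(W)$, so we take $2-g\leq k\leq0$. The manifold $N=N_0\cup W$ is a rational homology $D^2\times\Sigma$, and
\[
Z=N_0\cup W\cup N'.
\]
A class in $H^1(W;\Z)$ takes the same value on $i(f)$ and $j(f)$. These values form a subgroup $m\Z$ with $m>0$. Let $\mathcal{S}_k$ be the finite set of spin$^c$ structures on $W$ which restrict to $\spin_k$ on both ends. We first record some algebraic topology.

\begin{lemma}\label{lem:topology}
The following hold.
\begin{enumerate}
\item $\disc(W)=m\cdot n(N)$.
\item The surfaces $i(\Sigma)$ and $j(\Sigma)$ are rationally homologous in $Z$, and $\varphi$ is symplectic.
\item As $\spin$ runs over the extensions to $Z$ of a given $\spin_W\in\mathcal{S}_k$, the number $a(\spin)$ runs over a coset of $\Z$ in $\Q$, taking each value $m$ times.
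\item An element $\spin_W\in\mathcal{S}_k$ is counted by $D_k(W)$ if and only if $k=0$ or this coset is $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation on $f$ maps $H^1(Y)$ onto $\Z$ with kernel $H^1(\Sigma)$. It maps $H^1(W)$ onto $m\Z$ with kernel $H^1(N)$. This proves (1).

A hypersurface in $W$ dual to a class with value $m$ on $f$ gives a homology between $m\cdot i(\Sigma)$ and $m\cdot j(\Sigma)$, modulo tori $S^1\times\gamma$. These tori bound in the two caps. So the two copies of $\Sigma$ are rationally homologous in $Z$, and define the same skew form on $H^1(Z;\Q)$. Since $\varphi$ is the composite $H_1(i(\Sigma);\Q)\cong H_1(Z;\Q)\cong H_1(j(\Sigma);\Q)$, this proves (2).

Each $\spin_W\in\mathcal{S}_k$ extends over $Z$, and the restrictions of an extension to the caps are determined by $k$. By Mayer--Vietoris, the extensions form a torsor over the quotient of $H^1(Y)\oplus H^1(Y)$ by the classes coming from $W$, $N_0$ and $N'$. This quotient is $\Z^2/(m,m)\cong\Z\oplus\Z/m$, and its image in $H^2(Z;\Z)$ is generated by the two copies of $\Sigma$. Adding either of them increases $a$ by one, which proves (3).

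For (4), fix the spin$^c$ structure on $Z_0$ with parameters $(1,k)$. An identification of the two ends of $\spin_W$ with $\spin_k$ determines an extension $\spin_X$ over $X$. Using the two halves of the fixed structure, it also determines an extension $\spin_Z$ over $Z$. Every extension of either kind arises in this way. Integrating Chern forms of connections which are pull-backs near $Y$ gives $c_1(\spin_Z)^2=c_1(\spin_X)^2+8k$. By \eqref{eq:dim}, $c_1(\spin_X)^2=8k(a(\spin_Z)-1)$, and (4) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MT}]
When $k=0$, part (2) of the lemma allows us to choose the representative $\omega$ of $F$ so that it equals the pulled-back area form near $N_0$ as well as near $N'$. Its restriction to $W$ then closes up to a form on $X$. Let
\[
W_*=\sum_{\spin_W\in\mathcal{S}_k}\HM(W,\spin_W):H_k\to H_k .
\]
By the composition law, $W_*\psi=\psi_N$. A class $\gamma\in H_1(\Sigma;\Q)$ at the incoming end is homologous in $W$ to $\varphi(\gamma)$ plus a multiple of $[f]$ at the outgoing end, and $[f]$ acts as zero. So for $v\in V_j$ we have
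\[
W_*(v\psi)=\varphi(v)\,\psi_N\equiv c_k(N)\,\varphi(v)\,\psi\pmod{\F^{j+1}} .
\]
By Proposition \ref{prop:module}, $W_*$ is filtered, with associated graded map $c_k(N)\,\varphi$ on $V\otimes\K$. The parity of $v\psi$ is that of $j$ plus that of $\psi$, and the latter does not depend on $k$. Proposition \ref{prop:gluing}(b) and Theorem \ref{thm:filling} now give
\begin{equation}\label{eq:trace}
\sum_{\spin|_Y=\spin_k}\m(X,\spin)\,T^{[\omega]\cdot c_1(\spin)}=\pm c_k(N)\,L_d(\varphi)=\pm\frac{P_k(N)}{P_k(N_0)}\,L_d(\varphi),
\end{equation}
with a sign independent of $k$.

Suppose $k<0$. By Lemma \ref{lem:topology}, the set $S_k(N)$ has $m\,D_k(W)$ elements. Hence $P_k(N)=\disc(W)D_k(W)$, while $P_k(N_0)=1$. Together with \eqref{eq:L}, this is the desired formula.

Suppose $k=0$. The left side of \eqref{eq:trace} is a finite sum; when $b^+(X)=1$ this is because its terms do not depend on the chamber. By Lemma \ref{lem:topology}, $P_0(N)$ is $\disc(W)$ times a sum of $D_0(W)$ series of the form
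\[
\sum_{a\in a_0+\Z,\ a>0}a^gq^a ,
\]
and $P_0(N_0)$ is a single such series. Each of them converges for $0<q<1$, and is asymptotic to $g!\,(-\log q)^{-g-1}$ as $q\to1$, whatever the value of $a_0$. After clearing the denominator, \eqref{eq:trace} is an identity of convergent series, so we may let $T\to1$ in it. We obtain $\m(X,0)=\pm\disc(W)D_0(W)L_{g-1}(\varphi)$, with the same sign.
\end{proof}

\subsection{Some examples}

\begin{example}
Let $W$ be any integral homology cobordism with $i_*=j_*$, so that $X$ has the homology of $T^2\times\Sigma$. For instance, $W$ may be obtained from $[0,1]\times Y$ by any sequence of cork twists and homology-preserving torus surgeries. Then
\[
\m(X,k)=\pm(-1)^k\binom{2g-2}{g-1+k}\qquad\text{for }|k|\leq g-2 .
\]
For $k=0$ and $g=2,3$ these are the values $\pm2$ and $\pm6$ found in \cite{LME}.
\end{example}

\begin{example}
The sums in Theorem \ref{thm:MT} cannot be replaced by individual invariants. Let $\gamma\subset\Sigma$ be a non-separating curve, and perform knot surgery on $T^2\times\Sigma$ along a copy of $S^1\times\gamma$ in the interior of $W=[0,1]\times Y$. The result satisfies the hypotheses of the theorem, but by \cite{FS} each basic class is spread out along the direction of $S^1\times\gamma$ according to the Alexander polynomial of the knot.
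\end{example}

\section{Surgery along surfaces of higher genus}\label{surgery}

\subsection{Proof of Theorem \ref{thm:surgery}}
Let $N$ be an integral homology $D^2\times\Sigma$, with the homology orientation given by Theorem \ref{thm:filling}. For $k=1-g$ the space $H_k$ is spanned by $\psi$, and $\langle\psi',\psi\rangle=\pm1$. We define
\[
e(N)=c_{1-g}(N)=\pm\langle\psi',\psi_N\rangle,
\]
which is an integer by \eqref{eq:pair}. We will use the simple type theorem in the following form \cite[Corollary 1.3]{HLW}: if $X$ is closed and $b^+(X)\geq2$, then $\m(U^n|X,\spin)=0$ for all $\spin$ and all $n\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
We first define the bijection. For each $k\in\Z$, let $\spt_k$ and $\spt_k'$ be the spin$^c$ structures on $Z_0$ and $Z$ with Chern class $2kF$, and identify them over $N'$. If $\spin$ is a spin$^c$ structure on $X$ with $\langle c_1(\spin),[\Sigma]\rangle=2k$, then $\spin|_{N_0}\cong\spt_k|_{N_0}$. Replacing this piece by $\spt_k'|_N$ gives $\spin_N$. The choice of isomorphism does not matter, because $H^1(N_0)$ and $H^1(N)$ have the same image in $H^1(Y)$. The reverse replacement gives an inverse. The bijection commutes with conjugation and with adding $[\Sigma]$.

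For $|k|\geq g$ both invariants vanish by the adjunction inequality, since $\Sigma$ lies in both manifolds. By conjugation we may then assume $1-g\leq k\leq0$. Let $E$ be the exterior of $\Sigma$ in $X$. When $k=0$, extend the area form on $N_0$ to a closed form $\omega$ on $X$, which is possible because $[\Sigma]$ has infinite order. Its restriction to $E$ and the form already chosen on $N$ define a closed form on $X_N$. The structures $\spt_k$ and $\spt_k'$ have the same values of $c_1^2$ and of $[\omega]\cdot c_1$. Integrating Chern forms shows that the same is true of $\spin$ and $\spin_N$.

Let $\psi_E$ be the relative invariant of $(E,\spin|_E)$. The spin$^c$ structures on $X$ which agree with $\spin$ on $E$ are the $\spin+r[\Sigma]$ with $r\in\Z$, and similarly on $X_N$. A monomial $z\in\A$ of positive degree is either a power of $U$, or contains a loop which is rationally null-homologous in $X$. In both cases all the invariants $\m(z|X,\cdot)$ vanish. By Proposition \ref{prop:gluing}(a), $\psi_E$ annihilates $\F^1$, and so $\langle\psi_E,\psi_N\rangle=c_k(N)\langle\psi_E,\psi\rangle$. For compatible homology orientations, this says that
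\[
\sum_{r\in\Z}\m(X_N,\spin_N+r[\Sigma])\,q^r=c_k(N)\sum_{r\in\Z}\m(X,\spin+r[\Sigma])\,q^r .
\]
If $k=0$, we compare constant terms. If $k<0$, then $d(\spin_N+r[\Sigma])=d(\spin+r[\Sigma])=d(\spin)+2kr$, so at most one value of $r$ contributes, and it is the same on both sides. In either case $\m(X_N,\spin_N)=c_k(N)\,\m(X,\spin)$. By Theorem \ref{thm:filling}, the factor is $1$ unless $k=1-g$, when it is $e(N)$.
\end{proof}

\subsection{The extreme coefficient}
Because all the other coefficients are known, $e(N)$ is determined by a single sum of invariants. The elliptic surface $E(2g)$ contains a surface of genus $g$ and square zero, obtained by resolving the union of a section and $g$ fibers. Let $E(2g)_N$ be the result of surgery along it.

\begin{prop}\label{prop:extreme}
For an integral homology $D^2\times\Sigma$, $N$, the manifold $E(2g)_N$ is spin, has the homology and signature of $E(2g)$, and the sum of all its Seiberg--Witten invariants is $\pm2\,(e(N)-1)$.
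\end{prop}
\begin{proof}
The claims about homology and signature follow from Mayer--Vietoris and additivity. The manifold $Z$ is spin, as its intersection form is even and $H_1(Z)$ is free. Hence some spin structure on $Y$ extends over both $N$ and $D^2\times\Sigma$. Those which extend over either one form a torsor over $H^1(\Sigma;\Z/2)$, so the two sets coincide, and $E(2g)_N$ is spin.

The basic classes of $E(2g)$ are $2k$ times the fiber for $|k|\leq g-1$. They have degree $2k$ on $\Sigma$, and their invariants are $(-1)^{g-1+k}\binom{2g-2}{g-1+k}$. These sum to zero, and the two extreme ones equal $1$. The formula now follows from Theorem \ref{thm:surgery}.
\end{proof}

The superconformal simple type conjecture of Mari\~no, Moore and Peradze \cite{MMP} asserts in particular that the Seiberg--Witten invariants of a spin manifold with $b_1=0$, odd $b^+\geq3$ and $\frac14(\chi+\sigma)-(2\chi+3\sigma)\geq4$ sum to zero. For $E(2g)_N$ the last quantity is $2g$. So the conjecture implies $e(N)=1$. The first equality in \eqref{eq:trace} is also valid for $d=0$, and so the conjecture would extend Theorem \ref{thm:MT} to $|k|=g-1$ when $W$ is an integral homology cobordism. None of Theorems \ref{thm:MT}, \ref{thm:surgery} and \ref{thm:inject} depends on it.

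\end{document}
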